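\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hyphens]{url}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\cl}{cl}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\Dec}{\mathsf{Dec}_{<(1+\alpha)}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\baire}{\omega^\omega}
\let\0\varnothing
\let\phi\varphi
\let\term\emph

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
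\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[The Full Solecki Dichotomy at Every Level]{The Posner-Robinson Theorem and the Full Solecki Dichotomy at Every Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lutz showed that, given enough determinacy, a weak form of the Solecki dichotomy and a cone form of the Posner-Robinson theorem can be derived from each other at every level of the Borel hierarchy. We replace the weak form by the full one. For every countable $\alpha\geq 1$, a function with analytic graph between separable metrizable spaces either splits into countably many pieces, each $\mathbf{\Sigma}^0_{1+\beta}$-measurable for some $\beta<\alpha$, or contains a topological copy of the $\alpha^{\text{th}}$ Turing jump. For Borel functions on Baire space we derive this from the Posner-Robinson theorem and Borel determinacy, which answers a question of Lutz. The same derivation covers all functions under $\mathsf{AD}$. In the converse direction, we replace $\mathbf{\Pi}^1_1$-determinacy by a hypothesis with no large cardinal strength.
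\end{abstract}

\maketitle

\section{Introduction}

Two well-known theorems single out the Turing jump as the simplest way of failing to be computable. The Solecki dichotomy \cite{solecki} does this for functions: a Borel function which is not a countable union of continuous functions contains a copy of the jump. The Posner-Robinson theorem \cite{pr} does it for reals: a noncomputable real joins some oracle up to the jump of that oracle.

Lutz \cite{lutz} turned this analogy into a pair of implications, which also hold for transfinite iterates of the jump. However, something is lost in each direction. From the Posner-Robinson theorem he obtains only a weak reduction of the jump to the given function, rather than a copy of the jump, and he asks whether more can be obtained \cite[Question 2.4]{lutz}. To go back, he assumes $\bP^1_1$-determinacy.

Above the first level there is a more basic problem, since the full dichotomy does not seem to have been known there by any method. The best result we are aware of, announced by Marks and Montalb\'an \cite{mm}, gives a reduction which is stronger than Lutz's but is still not an embedding.

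In this paper we prove the full dichotomy, with topological embeddings, at every countable level. We give two proofs, which share one construction. The first starts from the Posner-Robinson theorem, answers Lutz's question, and extends as far as determinacy does. The second uses no determinacy and applies to functions with analytic graph between arbitrary separable metrizable spaces. We also weaken the hypothesis needed for Lutz's converse, although we do not remove it altogether.

The rest of the introduction gives precise statements and describes our main tool, the true stage relations.

\subsection*{The Solecki dichotomy}

Throughout the paper, fix a countable ordinal $\alpha\geq1$ and a real $a$ which computes a presentation of $\alpha$. If $\alpha$ is computable, take $a=0$. For $\beta\leq\alpha$ and $x\in\baire$, let $J_\beta(x)=(x\oplus a)^{(\beta)}$. Recall that a subset of $\baire$ is $\Sigma^0_{1+\beta}(a)$ exactly when it is the preimage under $J_\beta$ of an effectively open set.

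\begin{definition}
A function between separable metrizable spaces is in $\Dec$ if its domain is a union of countably many sets, on each of which the function is $\bS^0_{1+\beta}$-measurable for some $\beta<\alpha$.
\end{definition}

For $\alpha=1$, these are the $\sigma$-continuous functions. There are three ways to say that a function is at least as complicated as $J_\alpha$. We list them from strongest to weakest.

\begin{definition}
Let $f\colon X\to Y$.
\begin{enumerate}[(1)]
\item $J_\alpha$ \term{topologically embeds} into $f$ if there are topological embeddings $\phi\colon\baire\to X$ and $\psi\colon\range(J_\alpha)\to Y$ with $\psi\circ J_\alpha=f\circ\phi$.\footnote{As is usual, $\psi$ is only required to be defined on the range. This makes the coding of the jump irrelevant. In \cite{lutz}, $\psi$ is defined on all of $\baire$ and the coding is chosen accordingly.}
\item $J_\alpha\leq f$ if there are a continuous $\phi$ and a partial continuous $\psi$ with $J_\alpha(x)=\psi(f(\phi(x)))$ for all $x$.
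\item $J_\alpha\leq_w f$ if there are a continuous $\phi$ and a partial continuous $\psi$ with $J_\alpha(x)=\psi(f(\phi(x)),x)$ for all $x$.
\end{enumerate}
\end{definition}

A reduction allows $f\circ\phi$ to carry much more information than $J_\alpha$, while an embedding requires an exact match. For instance, $J_\alpha\leq J_{\alpha+1}$ is witnessed by the identity, but an embedding of $J_\alpha$ into $J_{\alpha+1}$ must find a copy of Baire space on which the last jump adds nothing.

Here is the form of the dichotomy which appears in Lutz's equivalence.

\begin{theorem}[Solecki dichotomy, weak version \cite{lutz}]\label{thm:weak}
If $f\colon\baire\to\baire$ is Borel, then $f\in\Dec$ or $J_\alpha\leq_w f$.
\end{theorem}

The theorem of Marks and Montalb\'an has $\leq$ in place of $\leq_w$ (see \cite{mm} and \cite[Section 4]{lutz}). We will not use it. Our main result is the following.

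\begin{theorem}[Solecki dichotomy, full version]\label{thm:full}
Let $X$ and $Y$ be separable metrizable spaces and let $f\colon X\to Y$ be a function whose graph is an analytic space. Then exactly one of the following holds.
\begin{enumerate}[(1)]
\item $f\in\Dec$.
\item $J_\alpha$ topologically embeds into $f$.
\end{enumerate}
\end{theorem}

This covers every Borel function between Polish spaces. The case $\alpha=1$ is due to Solecki \cite{solecki} for Baire class $1$ functions, to Zapletal \cite{zapletal} for Borel functions on $\baire$, and to Pawlikowski and Sabok \cite{ps} in general. To our knowledge, the theorem is new for every $\alpha\geq2$, even for Borel functions on $\baire$.

We will also show that weak reductions of the jump can be upgraded to embeddings, under a mild regularity assumption. Call $f\colon\baire\to\baire$ \term{Baire regular} if $f\circ q$ is Baire measurable for every continuous map $q$ from a Polish space to $\baire$.

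\begin{theorem}\label{thm:upgrade}
If $f\colon\baire\to\baire$ is Baire regular and $J_\alpha\leq_w f$, then $J_\alpha$ topologically embeds into $f$.
\end{theorem}

The link with computability is the following standard fact (compare \cite{kihara} and \cite[Observation 2.2]{lutz}).

\begin{observation}\label{obs:dec}
A partial function $f$ from $\baire$ to $\baire$ is in $\Dec$ if and only if there is a real $w$ such that for every $x\in\dom(f)$ there is $\beta<\alpha$ with $f(x)\leq_T J_\beta(x\oplus w)$.
\end{observation}

\begin{proof}
On each piece of a decomposition, the sets $\{x\mid f(x)(n)=k\}$ are traces of $\bS^0_{1+\beta}$ sets. Let $w$ code all of these. Conversely, given $w$, use the pieces $\{x\mid f(x)=\Phi_e(J_\beta(x\oplus w))\}$ for $e\in\omega$ and $\beta<\alpha$.
\end{proof}

Taking $x=w$ shows that $J_\alpha\notin\Dec$. Hence the two alternatives of Theorem~\ref{thm:full} exclude each other, for any $f$ at all.

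\subsection*{The Posner-Robinson theorem}

The following theorem is due to Posner and Robinson \cite{pr} for $\alpha=1$ and to Shore and Slaman \cite{ss} in general. They prove it with $w=a$, but like Lutz we only need it on some cone.

\begin{theorem}[Posner-Robinson theorem, cone version]\label{thm:pr}
There is a real $w$ such that for all $x\geq_T w$ and all $y$, either $y\leq_T J_\beta(x)$ for some $\beta<\alpha$, or there is $z\geq_T x$ with $y\oplus z\geq_T J_\alpha(z)$.
\end{theorem}

We can now state our strengthening of Lutz's equivalence. Since the statements being compared are theorems of $\mathsf{ZFC}$, the word ``yields'' refers, as in \cite{lutz}, to the derivations that we give.

\begin{theorem}\label{thm:equiv}\mbox{}
\begin{enumerate}[(1)]
\item Theorem~\ref{thm:pr} and Borel determinacy yield the conclusion of Theorem~\ref{thm:full} for every Borel $f\colon\baire\to\baire$. The same conclusion holds for every projective $f$ under projective determinacy, and for every $f\colon\baire\to\baire$ in $\mathsf{ZF}+\mathsf{DC}+\mathsf{AD}$.
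\item If $\aleph_\alpha^{L[a]}$ is countable, then Theorem~\ref{thm:weak} yields Theorem~\ref{thm:pr}.
\end{enumerate}
\end{theorem}

For $\alpha=1$, the hypothesis of (2) is just $\omega_1^L<\omega_1$. It follows from $\bP^1_1$-determinacy, which implies that $a^\#$ exists \cite{harrington}. Unlike determinacy, it can be forced over any model of $\mathsf{ZFC}$.

\subsection*{True stages}

Let $\tau_\alpha$ be the topology on $\baire$ generated by the $\Sigma^0_{1+\alpha}(a)$ sets. It refines the usual topology and makes $J_\alpha$ a homeomorphism onto its range. The true stage relations describe $\tau_\alpha$ using finite strings. They were introduced by Montalb\'an \cite{montalban}, and a closely related representation was found earlier by Debs and Saint Raymond \cite{dsr}. We use the version of Day, Greenberg, Harrison-Trainor and Turetsky, relativized to $a$ and restricted to binary sequences. The properties below are taken from \cite[Sections 2 and 3]{dght}, and the construction is in \cite{dght2}.

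\begin{theorem}\label{thm:ts}
There are partial orders $\preceq_\beta$ on $2^{\leq\omega}$, for $\beta\leq\alpha$, with the following properties.
\begin{enumerate}[(T1)]
\item $\preceq_0$ is the initial segment relation $\subseteq$. If $\gamma\leq\beta$ and $s\preceq_\beta t$, then $s\preceq_\gamma t$.
\item The $\preceq_\beta$-predecessors of any sequence are linearly ordered by $\preceq_\beta$ and include the empty string $\0$.
\item Every $x\in2^\omega$ has infinitely many $\preceq_\alpha$-predecessors. The sets $[s]_\alpha=\{x\in2^\omega\mid s\preceq_\alpha x\}$, for $s$ finite, form a base for $\tau_\alpha$ on $2^\omega$.
\item For finite strings, if $s\preceq_\beta r\preceq_\beta t$ and $s\preceq_{\beta+1}t$, then $s\preceq_{\beta+1}r$.
\item If $\lambda\leq\alpha$ is a limit and $s$ is finite, then there is $\beta<\lambda$ such that for all finite $t$, $s\preceq_\beta t$ implies $s\preceq_\lambda t$.
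\end{enumerate}
\end{theorem}

We will need some notation. For a nonempty finite string $t$, let $t^\beta$ be its longest proper $\preceq_\beta$-predecessor. Thus $t^0$ is $t$ without its last digit. For finite $s\subsetneq t$, let $\rho(s,t)$ be the largest $\beta\leq\alpha$ with $s\preceq_\beta t$, which exists by (T1) and (T5). Finally, let
\[
E(s)=\{\rho(s,t)\mid t\in 2^{<\omega},\ s\subsetneq t\}\setminus\{\alpha\}.
\]
The set $E(s)$ is finite. Otherwise it would be cofinal in some limit ordinal $\lambda\leq\alpha$, contrary to (T5).

\section{Building embeddings}\label{sec:embed}

In this section we isolate a topological condition on $f$ which guarantees that $J_\alpha$ embeds into $f$. Here is the idea. We assign open sets to binary strings, one string at a time, so that the $\preceq_\alpha$-predecessors of a real $x$ converge to a point $\phi(x)$. To make $\phi$ continuous, each new set has to be close to the earlier ones. To recover $J_\alpha(x)$ from $f(\phi(x))$, the values of $f$ given to one string must be withheld from its later rivals. Withholding values can destroy closeness, and the main work is to show that some choice of values does not.

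Suppose that $Z$ is a space which also carries coarser topologies $\T_\beta$. Unqualified topological terms will refer to the original topology. We write $\cl_\beta(U)$ for the $\T_\beta$-closure of $U$ and $N_\beta(U)$ for the interior of $\cl_\beta(U)$. Note that $U\subseteq N_\beta(U)$ whenever $U$ is open.

\begin{definition}
Let $f\colon X\to Y$ be a function between separable metrizable spaces. A \term{frame} for $f$ consists of a nonempty Polish space $Z$, a map $\pi\colon Z\to X$, and an increasing sequence $(\T_\beta)_{\beta<\alpha}$ of topologies on $Z$, all contained in the topology of $Z$, which satisfy the following conditions. Here $g=f\circ\pi$.
\begin{enumerate}[(F1)]
\item $\pi$ is $\T_0$-continuous and $g$ is continuous.
\item If $\gamma<\beta<\alpha$, then the interior of every $\T_\gamma$-closed set is $\T_\beta$-open.
\item For every $\beta<\alpha$ and nonempty open $W\subseteq Z$, there is an open $V\subseteq Y$ such that
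\[
W\cap g^{-1}(V)\cap N_\beta\big(W\setminus g^{-1}(\overline V)\big)\neq\0.
\]
\end{enumerate}
\end{definition}

Condition (F2) is abstracted from Louveau's topologies \cite{louveau}, and is essentially the condition in Solecki's notion of a filtration \cite{filtrations}. Condition (F3) says that $g$ is nowhere $\T_\beta$-continuous, in a robust way. If $u$ lies in the intersection in (F3), then we may replace $V$ by any smaller open neighborhood of $g(u)$.

\begin{theorem}\label{thm:frame}
If $f$ has a frame, then $J_\alpha$ topologically embeds into $f$.
\end{theorem}

Fix a frame for the rest of the section. Our first lemma finds room for a new string. It is a version of the usual extension step in true stage arguments (see \cite{dsr,lecomte,montalban}). If $F\subseteq2^{<\omega}$ is a finite tree, call a family $(U_s)_{s\in F}$ of nonempty open subsets of $Z$ \term{coherent} if
\[
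U_s\subseteq N_\beta(U_{s^{\beta+1}})\qquad\text{for all nonempty }s\in F\text{ and all }\beta\in E(s).
\]

\begin{lemma}\label{lem:walk}
Suppose that $(U_s)_{s\in F}$ is coherent, $t$ is a nonempty string with $t^0\in F$, and $O$ is a $\T_0$-open set containing $U_{t^0}$. Then
\[
U_{t^\alpha}\cap O\cap\bigcap_{\gamma\in E(t)}N_\gamma(U_{t^{\gamma+1}})\neq\0.
\]
\end{lemma}

\begin{proof}
Let $r_0=t^0$. Given $r_j$, let $\beta_j=\rho(r_j,t)$. If $\beta_j<\alpha$, then $r_j\neq\0$ and $\beta_j\in E(r_j)$, and we let $r_{j+1}=(r_j)^{\beta_j+1}$. The strings get shorter, so the process stops at some $k$ with $\beta_k=\alpha$. Since $r_{j+1}\preceq_{\beta_j}r_j\preceq_{\beta_j}t$, the $\beta_j$ are nondecreasing.

We claim that for each $\delta\leq\alpha$, we have $t^\delta=r_j$, where $j$ is least with $\beta_j\geq\delta$. Certainly $t^\delta\subseteq r_0$. Suppose $i<j$ and $t^\delta\subseteq r_i$. As $\beta_i<\delta$, we have $t^\delta\neq r_i$ and $t^\delta\preceq_{\beta_i+1}t$. By (T2), $t^\delta\preceq_{\beta_i}r_i\preceq_{\beta_i}t$. So (T4) gives $t^\delta\preceq_{\beta_i+1}r_i$, and hence $t^\delta\subseteq r_{i+1}$. By induction, $t^\delta\subseteq r_j$. Since $r_j$ is a proper $\preceq_\delta$-predecessor of $t$, equality holds.

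Now let
\[
M_j=O\cap\bigcap\{N_\gamma(U_{t^{\gamma+1}})\mid \gamma\in E(t),\ \gamma<\beta_j\}.
\]
We show by induction that $U_{r_j}$ meets $M_j$. For $\gamma<\beta_0$ we have $t^{\gamma+1}=r_0$, so $U_{r_0}\subseteq M_0$. Suppose $j<k$ and $U_{r_j}$ meets $M_j$. By (F2) and the finiteness of $E(t)$, the set $M_j$ is $\T_{\beta_j}$-open. By coherence, $U_{r_j}\subseteq\cl_{\beta_j}(U_{r_{j+1}})$. Therefore $M_j$ meets $U_{r_{j+1}}$. For $\beta_j\leq\gamma<\beta_{j+1}$ we have $t^{\gamma+1}=r_{j+1}$, so $U_{r_{j+1}}\cap M_j=U_{r_{j+1}}\cap M_{j+1}$. This completes the induction, and the case $j=k$ is the lemma.
\end{proof}

Next we measure the damage done by withholding a set of values. An \term{assignment} is a function $A$ from open subsets of $Y$ to open subsets of $Z$. One should think of $A(V)$ as what is left of some open set after the values in $\overline V$ are withheld. Say that $A$ is \term{large on} an open set $U$ if there is $c\in\omega$ such that
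\[
U\subseteq\overline{A(V_0)\cup\dots\cup A(V_c)}
\]
whenever $V_0,\dots,V_c$ have pairwise disjoint closures. This property passes to open subsets of $U$. The constant assignment $V\mapsto U$ is large on $U$, and $V\mapsto Z\setminus g^{-1}(\overline V)$ is large on $Z$.

The next lemma extends a pigeonhole argument which Pawlikowski and Sabok use for $\alpha=1$ \cite[Lemma 5]{psarxiv}. It is also reminiscent of the finite side conditions in Kumabe-Slaman forcing \cite{ss}.

\begin{lemma}\label{lem:large}
Suppose that $A$ and $A'$ are large on $U$ and $\beta<\alpha$.
\begin{enumerate}[(1)]
\item $V\mapsto A(V)\cap A'(V)$ is large on $U$.
\item $V\mapsto N_\beta(A(V))$ is large on $N_\beta(U)$.
\item Let $A^*(V)=Z$ if $A(V)\neq\0$, and $A^*(V)=\0$ otherwise. If $U\neq\0$, then $A^*$ is large on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ and $c'$ witness that $A$ and $A'$ are large.

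(1) Suppose $V_0,\dots,V_{c+c'}$ have pairwise disjoint closures and $U'\subseteq U$ is nonempty and open. By shrinking $U'$, we may assume that each $A(V_i)$ and each $A'(V_i)$ either contains $U'$ or misses it. At most $c$ of the $A(V_i)$ miss $U'$, and at most $c'$ of the $A'(V_i)$ do. So $U'\subseteq A(V_i)\cap A'(V_i)$ for some $i$.

(2) Suppose $V_0,\dots,V_c$ have pairwise disjoint closures. The $\T_\beta$-closed set $\bigcup_i\cl_\beta(A(V_i))$ contains $U$, so it contains $N_\beta(U)$. A nonempty open set covered by finitely many closed sets meets the interior of one of them. Hence every nonempty open subset of $N_\beta(U)$ meets some $N_\beta(A(V_i))$.

(3) The sets $A(V_0),\dots,A(V_c)$ cannot all be empty.
\end{proof}

Largeness by itself does not prevent each point from being lost exactly when its own value is withheld. This is what (F3) rules out.

\begin{lemma}\label{lem:select}
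Let $W\subseteq Z$ be nonempty and open, let $\Omega\subseteq Y$ be an open set containing $g(W)$, and let $\beta<\alpha$. Suppose that $A$ is large on $W$ and that each $A(V)$ is the interior of a $\T_\beta$-closed set $D(V)$. Then there is an open $V$ with $\overline V\subseteq\Omega$ and $W\cap g^{-1}(V)\cap A(V)\neq\0$.
\end{lemma}

\begin{proof}
Suppose not. We build nonempty open sets $W=W_0\supseteq W_1\supseteq\cdots$ and open sets $V_0,V_1,\ldots$ such that $g(W_i)$ and $\overline{V_i}$ are both contained in $\Omega_i=\Omega\setminus\bigcup_{j<i}\overline{V_j}$.

Given $W_i$, use (F3) and the remark following it to find $V_i$ with $\overline{V_i}\subseteq\Omega_i$ such that the open set
\[
W'=W_i\cap g^{-1}(V_i)\cap N_\beta\big(W_i\setminus g^{-1}(\overline{V_i})\big)
\]
is nonempty. By our assumption, $W'$ misses the interior of $D(V_i)$, so $W'\not\subseteq D(V_i)$. Thus the $\T_\beta$-open set $Z\setminus D(V_i)$ meets the $\T_\beta$-closure of $W_i\setminus g^{-1}(\overline{V_i})$. It follows that
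\[
W_{i+1}=W_i\setminus\big(g^{-1}(\overline{V_i})\cup D(V_i)\big)
\]
is nonempty, and we can continue.

The $V_i$ have pairwise disjoint closures. But for every $c$, the nonempty open set $W_{c+1}\subseteq W$ misses $A(V_0),\dots,A(V_c)$. This contradicts largeness.
\end{proof}

We are now ready to build the embedding.

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
Fix a complete metric on $Z$ and a metric on $X$. We will choose open sets $Q_s\subseteq Z$, $O_s\subseteq X$ and $V_s\subseteq Y$ for $s\in2^{<\omega}$. For $s=\0$ these are the whole spaces. For $s\neq\0$ we require the following.
\begin{enumerate}[(a)]
\item $Q_s\neq\0$, $\overline{Q_s}\subseteq Q_{s^\alpha}$ and $O_s\subseteq O_{s^0}$. Both $Q_s$ and $O_s$ have diameter at most $2^{-|s|}$.
\item $\pi(Q_s)\subseteq O_s$ and $g(Q_s)\subseteq V_s$.
\item $V_s\subseteq V_{s^\alpha}$. If $r\neq s$ is nonempty and $r^\alpha=s^\alpha$, then $V_r\cap V_s=\0$.
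\end{enumerate}
We treat the strings one at a time, in order of length. If $F$ is the finite tree of strings treated so far, we also maintain a coherent family $(U_s)_{s\in F}$ such that
\begin{enumerate}[(a),start=4]
\item $U_s\subseteq Q_s$ for all $s\in F$, and $g(U_{s^\alpha})\cap\overline{V_s}=\0$ for all nonempty $s\in F$.
\end{enumerate}
The sets $U_s$ will shrink as the construction proceeds. We start with $U_\0=Z$.

Let $t$ be the next string and put $b=t^\alpha$. By Lemma~\ref{lem:walk}, the open set
\[
W=U_b\cap\pi^{-1}(O_{t^0})\cap\bigcap_{\gamma\in E(t)}N_\gamma(U_{t^{\gamma+1}})
\]
is nonempty. By (b) and (d), $g(W)$ is contained in the open set
\[
\Omega=V_b\setminus\bigcup\{\overline{V_s}\mid s\in F,\ s\neq\0,\ s^\alpha=b\}.
\]

Define assignments $A_s$ for $s\in F$ by recursion on $|s|$:
\[
A_s(V)=\begin{cases}
U_b\setminus g^{-1}(\overline V)&\text{if }s=b,\\
U_\0&\text{if }s=\0\neq b,\\
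U_s\cap\bigcap_{\beta\in E(s)}N_\beta(A_{s^{\beta+1}}(V))&\text{otherwise.}
\end{cases}
\]
By coherence and induction, $A_s(V)=U_s$ for $s\subsetneq b$. Hence the family $(A_s(V))_{s\in F}$ satisfies the coherence inclusions at $b$, and it satisfies them at the other strings by definition. So it is coherent as long as its members are nonempty. Also, by coherence, Lemma~\ref{lem:large} and induction, each $A_s$ is large on $U_s$. By Lemma~\ref{lem:large} again,
\[
A(V)=\bigcap_{s\in F}A_s^*(V)\cap\bigcap_{\gamma\in E(t)}N_\gamma(A_{t^{\gamma+1}}(V))
\]
is large on $W$. Each $A(V)$ is the interior of a $\T_\beta$-closed set, where $\beta=\max(E(t)\cup\{0\})<\alpha$.

Lemma~\ref{lem:select} now gives an open $V_t\subseteq\Omega$ and a point $u\in W\cap g^{-1}(V_t)\cap A(V_t)$. Let $O_t\subseteq O_{t^0}$ be a small enough open neighborhood of $\pi(u)$. Let $Q_t$ be a small enough open neighborhood of $u$ with
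\[
\overline{Q_t}\subseteq W\cap g^{-1}(V_t)\cap A(V_t)\cap\pi^{-1}(O_t).
\]
Set $U_t=Q_t$, and replace $U_s$ by $A_s(V_t)$ for each $s\in F$. Since $A(V_t)\neq\0$, all of these sets are nonempty. Since $U_t\subseteq A(V_t)$, the enlarged family is coherent. Conditions (a)--(c) hold by our choices, and (d) holds by the definition of $A_b$. This completes the construction.

Given $x\in2^\omega$, list its finite $\preceq_\alpha$-predecessors as $\0=t_0\subsetneq t_1\subsetneq\cdots$, so that $(t_{n+1})^\alpha=t_n$. By (a), $\bigcap_nQ_{t_n}$ consists of a single point $u(x)$, and by (T3) the map $u$ is $\tau_\alpha$-continuous. Let $\phi=\pi\circ u$. We have $\phi(x)\in O_{t_n}\subseteq O_{x\uh k}$ whenever $k\leq|t_n|$. Hence $\phi$ is continuous for the usual topology.

The map $f\circ\phi=g\circ u$ is $\tau_\alpha$-continuous, and $f(\phi(x))\in V_{t_n}$ for all $n$. By (c), distinct strings of the same $\preceq_\alpha$-height receive disjoint sets $V_s$. Therefore
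\[
(f\circ\phi)^{-1}(V_s)=[s]_\alpha\qquad\text{for all }s.
\]
So $f\circ\phi$ is a topological embedding of $(2^\omega,\tau_\alpha)$ into $Y$. In particular $\phi$ is injective, and by compactness it is a topological embedding of $2^\omega$ into $X$.

Finally, let $\iota(x)=0^{x(0)}10^{x(1)}1\cdots$ for $x\in\baire$. Both $\iota$ and its inverse are computable, so $\iota$ embeds $\baire$ into $2^\omega$ both for the usual topology and for $\tau_\alpha$. The maps $\phi\circ\iota$ and $f\circ\phi\circ\iota\circ J_\alpha^{-1}$ embed $J_\alpha$ into $f$.
\end{proof}

\section{Posner-Robinson $\implies$ Solecki}\label{sec:prtos}

In this section we prove Theorem~\ref{thm:upgrade} and the first part of Theorem~\ref{thm:equiv}. We first describe a concrete space whose topologies satisfy (F2). We then use Baire category to show that a weak reduction of $J_\alpha$ to $f$ turns a comeager part of this space into a frame for $f$. Finally, Lutz's game supplies the weak reduction.

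The space is a version of Miller's $\alpha$-forcing \cite{miller}. Fix a countable forest $\Lambda$ whose nodes have ranks below $1+\alpha$, arranged as follows. Each ordinal below $1+\alpha$ is the rank of infinitely many roots. The nodes of rank $0$ are leaves. A node of rank $\eta+1$ has infinitely many children, all of rank $\eta$. The ranks of the children of a node of limit rank $\eta$ form an increasing $\omega$-sequence cofinal in $\eta$.

Let $Z_0$ be the set of labelings $\ell\in2^\Lambda$ such that a node of positive rank has label $1$ if and only if all of its children have label $0$. This is a $G_\delta$ subset of $2^\Lambda$, so it is Polish. For $\beta<\alpha$, let $\T_\beta$ be the topology on $Z_0$ generated by the labels of the nodes of rank less than $1+\beta$. For a finite partial function $p\colon\Lambda\to2$, let $[p]=\{\ell\in Z_0\mid p\subseteq\ell\}$. Call $p$ \term{consistent} if it does not give the value $1$ to both a node and one of its children.

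\begin{lemma}\label{lem:forest}
The set $[p]$ is nonempty if and only if $p$ is consistent. If $p$ is consistent and $\gamma<\alpha$, then:
\begin{enumerate}[(1)]
\item $\cl_\gamma([p])$ is $\T_\beta$-open whenever $\gamma<\beta<\alpha$.
\item If $v$ is a root of rank $1+\gamma$ and $v\notin\dom(p)$, then $\cl_\gamma([p\cup\{(v,0)\}])=\cl_\gamma([p])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consistency is clearly necessary. If $p$ is consistent, extend it to a labeling $\ell$ by recursion, starting from the roots. For $v\notin\dom(p)$, let $\ell(v)=0$ if the parent of $v$ has label $1$ or some child of $v$ has $p$-value $1$, and let $\ell(v)=1$ otherwise. If a node and its child both had label $1$, then first the child and then the node would have to be in $\dom(p)$, contradicting consistency. If a node of positive rank has label $0$, then all but finitely many of its children receive label $1$. So $\ell\in[p]$.

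Let $\eta=1+\gamma$. By what we just proved, $\ell\in Z_0$ is in $\cl_\gamma([p])$ if and only if
\begin{enumerate}[(i)]
\item $\ell$ agrees with $p$ at the nodes of $\dom(p)$ of rank less than $\eta$, and
\item whenever $p(v)=1$, every parent or child of $v$ of rank less than $\eta$ has label $0$ in $\ell$.
\end{enumerate}
This gives (2) immediately. For (1), note that a node $v$ of rank greater than $\eta$ has only finitely many children of rank less than $\eta$. If instead $v$ has positive rank at most $\eta$, then the condition on its children in (ii) just says that $\ell(v)=1$. So membership in $\cl_\gamma([p])$ depends on finitely many labels, all at nodes of rank at most $\eta<1+\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upgrade}]
Let $\theta(\ell)$ be the restriction of $\ell$ to the leaves, regarded as an element of $2^\omega$. The map $\theta$ is $\T_0$-continuous. By induction, if $v$ has rank $\eta\geq1$ then ``$\ell(v)=1$'' is a $\bP^0_\eta$ property of $\theta(\ell)$. All ranks are below $1+\alpha$, so there is a real $w$ such that $\ell$ is uniformly computable from $J_\alpha(\theta(\ell)\oplus w)$. Composing with a weak reduction of $J_\alpha$ to $f$, we get a continuous $\phi$ and a partial continuous $\psi$ such that
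\[
\ell=\psi\big(f(\phi(\theta(\ell))),\theta(\ell)\big)\qquad\text{for all }\ell\in Z_0.
\]
Let $\pi=\phi\circ\theta$ and $g=f\circ\pi$. Since $f$ is Baire regular, there is a dense $G_\delta$ set $Z\subseteq Z_0$ on which $g$ is continuous. We claim that $Z$, with the restrictions of $\pi$ and of the $\T_\beta$, is a frame for $f$. By Theorem~\ref{thm:frame}, this will finish the proof.

Condition (F1) is clear. Since $Z$ is dense and $\T_\beta$-open sets are open, we have $\cl_\beta(U\cap Z)=\cl_\beta(U)$ for all open $U\subseteq Z_0$. So if $C\subseteq Z$ is relatively $\T_\gamma$-closed and $[p]\cap Z\subseteq C$, then $\cl_\gamma([p])\cap Z\subseteq C$. Together with Lemma~\ref{lem:forest}(1), this gives (F2).

For (F3), fix $\beta<\alpha$ and a nonempty open $W\subseteq Z$, and take a consistent $p$ with $[p]\cap Z\subseteq W$. Let $v$ be a root of rank $1+\beta$ whose tree contains no node of $\dom(p)$. Both $p_0=p\cup\{(v,0)\}$ and $p_1=p\cup\{(v,1)\}$ are consistent. Pick $\ell_1\in[p_1]\cap Z$. By the continuity of $\psi$, there are a clopen set $V\ni g(\ell_1)$ and a $\T_0$-open set $M\ni\ell_1$ such that every $\ell\in M$ with $g(\ell)\in V$ satisfies $\ell(v)=1$. Thus
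\[
M\cap[p_0]\cap Z\subseteq W\setminus g^{-1}(V).
\]
By Lemma~\ref{lem:forest}(2), $[p_1]\subseteq\cl_\beta([p_0])$. As $M$ is $\T_\beta$-open,
\[
M\cap[p_1]\subseteq\cl_\beta(M\cap[p_0])=\cl_\beta(M\cap[p_0]\cap Z)\subseteq\cl_\beta(W\setminus g^{-1}(V)).
\]
The left side is an open neighborhood of $\ell_1$. Hence $\ell_1$ lies in the intersection required by (F3).
\end{proof}

The remaining step is Lutz's argument from \cite[Section 2]{lutz}. We include a short version for general $\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}(1)]
Consider the following game. Player 2 begins by playing $e\in\omega$. In round $n$, player 1 plays $x(n)$ and then player 2 plays $y(n)$ and $z(n)$. Player 2 wins if $\Phi_e(f(y)\oplus z)=J_\alpha(x)$. In each of the three cases of the theorem, this game is determined and $f$ is Baire regular.

A winning strategy for player 2 makes $y$ and $z$ continuous functions of $x$, so it shows that $J_\alpha\leq_w f$. By Theorem~\ref{thm:upgrade}, $J_\alpha$ then embeds into $f$.

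Suppose that player 1 has a winning strategy $\sigma$, and let $w$ be given by Theorem~\ref{thm:pr}. By Observation~\ref{obs:dec}, it is enough to show that for each $y$ there is $\beta<\alpha$ with $f(y)\leq_T J_\beta(y\oplus\sigma\oplus w)$. If this fails for $y$, there is $z\geq_T y\oplus\sigma\oplus w$ with $f(y)\oplus z\geq_T J_\alpha(z)$. Let $x_e$ be the response of $\sigma$ when player 2 plays $e$, $y$ and $z$. Then $z$ computes $x_e$ uniformly in $e$, so $f(y)\oplus z$ computes $J_\alpha(x_e)$ uniformly in $e$. By the recursion theorem, there is $e$ with $\Phi_e(f(y)\oplus z)=J_\alpha(x_e)$. This play defeats $\sigma$, a contradiction.
\end{proof}

\section{Solecki $\implies$ Posner-Robinson}\label{sec:stopr}

In this section we prove the second part of Theorem~\ref{thm:equiv}. Like Lutz, we apply the dichotomy to a function which picks out counterexamples to the Posner-Robinson theorem. The natural such function has a coanalytic graph, and Lutz uses determinacy to replace it by a Borel function. We will instead decompose each of its Borel parts, and then check that only countably many different pieces are needed. The idea of counting the constructible codes of a bounded Borel rank comes from work of Stern \cite{stern}.

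\begin{lemma}\label{lem:coanalytic}
Assume that $\aleph_\alpha^{L[a]}$ is countable. Let $f$ be a partial function from $\baire$ to $\baire$ with $\Pi^1_1(a)$ graph. If every restriction of $f$ with Borel graph is in $\Dec$, then $f\in\Dec$.
\end{lemma}

\begin{proof}
Working in $L[a]$, let $C_0$ be the power set of $\omega^{<\omega}$, and for $0<\beta<\alpha$ let $C_\beta$ be the power set of $\{(\gamma,c)\mid\gamma<\beta,\ c\in C_\gamma\}$. Let $D_\beta$ be the set of functions $\omega\times\omega\to C_\beta$ in $L[a]$. By the generalized continuum hypothesis in $L[a]$, the sets $C_\beta$ and $D_\beta$ have size $\aleph_{\beta+1}$ there. So they are countable in the universe $\mathbf V$.

In $\mathbf V$, each $c\in C_\beta$ describes a $\bS^0_{1+\beta}$ set $|c|$. For $\beta=0$ this is the open set generated by $c$, and for $\beta>0$ it is $\bigcup_{(\gamma,c')\in c}(\baire\setminus|c'|)$. For $d\in D_\beta$, the function $f$ is $\bS^0_{1+\beta}$-measurable on
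\[
X_d=\{x\in\dom(f)\mid\forall n,k\ (f(x)(n)=k\iff x\in|d(n,k)|)\}.
\]
It therefore suffices to show that each $x_0\in\dom(f)$ lies in some $X_d$.

Fix trees $S(x,y)$, uniformly computable from $x\oplus y\oplus a$, such that $S(x,y)$ is well-founded if and only if $f(x)=y$. Let $\xi$ be an infinite countable ordinal bounding the rank of $S(x_0,f(x_0))$. The pairs whose tree has rank at most $\xi$ form a Borel subset of the graph of $f$. So by Observation~\ref{obs:dec}, some real $z$ satisfies:
\begin{equation}\tag{$*$}
\text{whenever $S(x,y)$ has rank at most $\xi$, there is $\beta<\alpha$ with }y\leq_T J_\beta(x\oplus z).
\end{equation}
This statement is $\Pi^1_1$ in $z$, $a$ and any code for $\xi$. Let $G$ be generic over $\mathbf V$ for the collapse $\xi^{<\omega}$. Then $(*)$ still has a solution in $\mathbf V[G]$, and $L[a][G]$ contains a code for $\xi$. By Shoenfield absoluteness, some $z\in L[a][G]$ satisfies $(*)$ in $\mathbf V[G]$. Hence there are a name $\dot z\in L[a]$ for a real, a condition $q_0$, an ordinal $\beta<\alpha$ and an index $e$ such that, over $\mathbf V$, the condition $q_0$ forces that $\Phi_e(J_\beta(\check x_0\oplus\dot z))$ is the ground model real $f(x_0)$.

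Let $\gamma<\alpha$, let $A\in L[a]$ be a code for a $\bS^0_{1+\gamma}$ subset of $\baire\times\baire$, and let $q\leq q_0$. By recursion in $L[a]$, we define $c(A,q)\in C_\gamma$ such that for all $x\in\mathbf V$,
\[
x\in|c(A,q)|\iff\text{some $q'\leq q$ forces }(\check x,\dot z)\in A.
\]
If $\gamma=0$, then $A$ lists rectangles $[s_i]\times[t_i]$. We let $c(A,q)$ be the set of those $s_i$ for which some $q'\leq q$ forces $t_i\subseteq\dot z$. This last relation is absolute between $L[a]$ and $\mathbf V$. If $\gamma>0$, then $A$ is the union of the complements of sets with codes $A_i$ of levels $\gamma_i<\gamma$, and we let
\[
c(A,q)=\{(\gamma_i,c(A_i,q'))\mid i\in\omega,\ q'\leq q\}.
\]
This works because $q'$ forces $(\check x,\dot z)\notin A_i$ exactly when $x\notin|c(A_i,q')|$.

Finally, the sets $\{(x,z)\mid\Phi_e(J_\beta(x\oplus z))(n)=k\}$ are uniformly $\Sigma^0_{1+\beta}(a)$, so they have a sequence of codes $A_{n,k}$ in $L[a]$. Let $d(n,k)=c(A_{n,k},q_0)$. Then $d\in D_\beta$, and $x_0\in X_d$ by the choice of $q_0$.
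\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}(2)]
Let $R$ be the set of pairs $(x,y)$ for which both alternatives of Theorem~\ref{thm:pr} fail. This set is $\Pi^1_1(a)$, so by the Kondo-Addison theorem it is uniformized by a partial function $f$ with $\Pi^1_1(a)$ graph.

Let $f_0$ be a restriction of $f$ with Borel graph. Its domain is Borel, so extending it by the constant value $0^\omega$ gives a total Borel function $h$. Suppose that $J_\alpha\leq_w h$ via $\phi$ and $\psi$. Choose $z$ relative to which both are computable, and let $x=\phi(z)$. Then $z\geq_T x$ and $h(x)\oplus z\geq_T J_\alpha(z)$. This is impossible if $h(x)=0^\omega$, and it is also impossible if $(x,h(x))\in R$. So $J_\alpha\not\leq_w h$. By Theorem~\ref{thm:weak}, $h\in\Dec$, and hence $f_0\in\Dec$.

By Lemma~\ref{lem:coanalytic}, $f\in\Dec$. Let $w$ be given by Observation~\ref{obs:dec}. If some $x\geq_T w$ were in $\dom(f)$, then we would have $f(x)\leq_T J_\beta(x)$ for some $\beta<\alpha$, contradicting $(x,f(x))\in R$. So $R$ contains no pair with $x\geq_T w$, which is the statement of Theorem~\ref{thm:pr}.
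\end{proof}

\begin{question}
Is there a similarly direct derivation of Theorem~\ref{thm:pr} from Theorem~\ref{thm:full} which works in $\mathsf{ZFC}$ alone?
\end{question}

\section{Generalizations}\label{sec:general}

It remains to prove Theorem~\ref{thm:full} for arbitrary spaces. We will do this by finding a frame directly, using effective descriptive set theory in place of determinacy and the Posner-Robinson theorem.

We may assume that $X$ is a subspace of the Hilbert cube $H$ and that $Y=H$. Fix a parameter relative to which $\alpha$ is computable and the graph of $f$ is $\Sigma^1_1$. All lightface notions will be relative to this parameter. Let $(B_n)_{n\in\omega}$ enumerate the rational open balls of $H$, and let $S_\beta(z)$ be the $\bS^0_{1+\beta}$ subset of $H$ with code $z$, in one of the usual codings. We use the following facts. The first is Louveau's separation theorem \cite{louveau}; for the others, see \cite{moschovakis,gao}.
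\begin{enumerate}[(E1)]
\item If $\beta<\alpha$ and some $\bS^0_{1+\beta}$ set contains one $\Sigma^1_1$ set and misses another, then so does $S_\beta(z)$ for some $z\in\Delta^1_1$.
\item $\Pi^1_1$ is closed under the quantifier $\exists z\in\Delta^1_1$. If $P$ is $\Pi^1_1$ and $\forall n\,\exists z\in\Delta^1_1\,P(n,z)$, then there is a $\Delta^1_1$ sequence $(z_n)$ with $P(n,z_n)$ for all $n$.
\item Every nonempty $\Sigma^1_1$ set has a nonempty $\Sigma^1_1$ subset on which the Gandy-Harrington topology, generated by the $\Sigma^1_1$ sets, is Polish.
\end{enumerate}

Let $\T_\beta$ be the topology on $H$ generated by the sets which are both $\Sigma^1_1$ and $\bS^0_{1+\beta}$. It has a countable base, so its open sets are $\bS^0_{1+\beta}$. The following lemma goes back to Louveau.

\begin{lemma}\label{lem:louveau}
If $U$ is $\Sigma^1_1$ and $\gamma<\alpha$, then $\cl_\gamma(U)$ is $\Sigma^1_1$. It is $\T_\beta$-open whenever $\gamma<\beta<\alpha$.
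\end{lemma}

\begin{proof}
By (E1), $x\notin\cl_\gamma(U)$ if and only if there is $z\in\Delta^1_1$ such that $x\in S_\gamma(z)$ and $S_\gamma(z)\cap U=\0$. This is $\Pi^1_1$ by (E2). Also, $\cl_\gamma(U)$ is $\bP^0_{1+\gamma}$ and hence $\bS^0_{1+\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
We have already seen that the two alternatives are incompatible. For $\beta<\alpha$ and a sequence of codes $z=(z_n)$, let
\[
X_{\beta,z}=\{x\in X\mid\forall n\ (f(x)\in B_n\iff x\in S_\beta(z_n))\}.
\]
The function $f$ is $\bS^0_{1+\beta}$-measurable on this set. Let $K$ be the set of points of $X$ which belong to no $X_{\beta,z}$ with $\beta<\alpha$ and $z\in\Delta^1_1$. If $K$ is empty, then $f\in\Dec$. So suppose that $K$ is nonempty.

By (E2), $K$ is $\Sigma^1_1$. Let $Z\subseteq K$ be given by (E3), with the Gandy-Harrington topology, and let $\pi\colon Z\to X$ be the inclusion. We check that these, together with the restrictions of the $\T_\beta$, form a frame.

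Each set $f^{-1}(B_n)$ is $\Sigma^1_1$ and each $B_n$ is $\T_0$-open, which gives (F1). If $C\subseteq Z$ is relatively $\T_\gamma$-closed and $U\subseteq C$ is $\Sigma^1_1$, then $U\subseteq\cl_\gamma(U)\cap Z\subseteq C$. So (F2) follows from Lemma~\ref{lem:louveau}.

For (F3), we may assume that the nonempty set $W\subseteq Z$ is $\Sigma^1_1$. Suppose that $f\uh W$ were $\T_\beta$-continuous. Then for each $n$, some $\bS^0_{1+\beta}$ set would contain the $\Sigma^1_1$ set $W\cap f^{-1}(B_n)$ and miss the $\Sigma^1_1$ set $W\setminus f^{-1}(B_n)$. By (E1) and (E2), we would have $W\subseteq X_{\beta,z}$ for some $z\in\Delta^1_1$, contradicting $W\subseteq K$.

Thus $f\uh W$ is $\T_\beta$-discontinuous at some $x\in W$. For any small enough rational ball $V$ containing $f(x)$, we have $x\in\cl_\beta(W\setminus f^{-1}(\overline V))$. This closure is $\Sigma^1_1$ by Lemma~\ref{lem:louveau}, so its trace on $Z$ is open. Hence $x$ lies in the intersection required by (F3). By Theorem~\ref{thm:frame}, $J_\alpha$ embeds into $f$.
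\end{proof}

Combining this with Lemma~\ref{lem:coanalytic} takes the dichotomy one step further.

\begin{corollary}
If $\aleph_\alpha^{L[a]}$ is countable, then the conclusion of Theorem~\ref{thm:full} holds for every partial function from $\baire$ to $\baire$ with $\Pi^1_1(a)$ graph.
\end{corollary}

\begin{proof}
If $J_\alpha$ does not embed into such a function, then by Theorem~\ref{thm:full} all of its restrictions with Borel graph are in $\Dec$. Now apply Lemma~\ref{lem:coanalytic}.
\end{proof}

Some hypothesis is needed here. If $\mathbf V=L$, then the $\Pi^1_1$ set $\{x\mid x\in L_{\omega_1^x}\}$ is cofinal in the Turing degrees and has no perfect subset. The restriction of $J_\alpha$ to this set is not in $\Dec$, by Observation~\ref{obs:dec}, and its domain contains no copy of $\baire$.

\end{document}
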